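\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arcsinh}{arcsinh}
\newcommand{\Lsing}{L_{\mathrm{sing}}}
\newcommand{\Limm}{L_{\mathrm{im}}}
\newcommand{\tLimm}{\widetilde{L}_{\mathrm{im}}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bt}{\mathbf{t}}

\title{Three pendulums and mirrors to lines in three-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haney showed that a double of the singular Lagrangian lift of a $4$-valent tropical vertex carries local systems whose Floer-theoretic supports are the generic lines in $\mathbb{P}^3$. We give a short and direct proof. By the spherical law of sines, the singular Lagrangian lies in the locus where three pendulums have equal energy. In a complex structure adapted to the pendulums, the holomorphic curves that matter are given by Riemann maps and Blaschke factors. The support is then read off from two alternating $4\times4$ matrices, over any field and without computing a sign.
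\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Under homological mirror symmetry, the zero section of $T^*T^n$ with a rank one local system corresponds to a point of an algebraic torus, and a subvariety should correspond to a Lagrangian lying over its tropicalization. Such Lagrangians were built for smooth tropical curves and hypersurfaces in~\cite{Matessi, Mikhalkin, HicksUnobstructed}. One tests the expectation by finding the \emph{Floer-theoretic support}~\cite{HicksReal}, the set of local systems on the zero section with which the Lagrangian has nonzero Floer cohomology.

Haney~\cite{Haney} treated the $4$-valent tropical line in $\R^3$. Let $\Delta_\pm\subset T^3=\R^3/\Z^3$ be the images of the open tetrahedra $\pm\{\theta_j>0,\ \theta_1+\theta_2+\theta_3<1\}$. Taking coordinates $\theta\in[0,1]^3$, put
\[
g=\mp\sqrt{\sin\pi\theta_1\,\sin\pi\theta_2\,\sin\pi\theta_3\,\sin\pi(\theta_1+\theta_2+\theta_3)}\quad\text{on }\Delta_\pm .
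\]
His singular Lagrangian $\Lsing\subset T^*T^3$ is the closure of the graph of $dg$. For a field $\K$ and $x\in(\K^*)^3$, let $\nabla_x$ be the local system on $T^3$ with holonomy $x_j$ in the $\theta_j$-direction. Call a line in $\mathbb{P}^3_\K$ \emph{generic} if its six Pl\"ucker coordinates are nonzero. We give a new proof of the following result.

\begin{theorem}[{\cite[Theorem 1.3]{Haney}}]\label{main}
Arbitrarily $C^0$-close to $\Lsing$ there is an exact Lagrangian immersion $\iota\colon\tLimm\to T^*T^3$, with image $\Limm$, that has the following property. For every field $\K$ and every generic line $C\subset\mathbb{P}^3_\K$, some unobstructed rank one local system $\nabla_C$ on $\tLimm$ satisfies
\[
\{x\in(\K^*)^3 : HF^*((\Limm,\nabla_C),(T^3,\nabla_x))\neq0\}=C\cap(\K^*)^3 .
\]
\end{theorem}

The argument in fact finds the support of every unobstructed local system. The \emph{cross-ratio} of a generic line is that of the four points in which it meets the coordinate planes.

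\begin{theorem}\label{twolines}
For each unobstructed rank one local system on $\tLimm$, the support is $(C^-\cup C^+)\cap(\K^*)^3$, where $C^-$ and $C^+$ are generic lines with the same cross-ratio. Every such pair of lines occurs.
\end{theorem}

The proof in~\cite{Haney} uses an ideal triangulation of the smooth locus of $\Lsing$, a Legendrian weave, and a neighborhood theorem for conical singularities. It computes wrapped Floer cohomology against three conormal bundles, fixes signs by means of a branched spine, and returns to the zero section through homological mirror symmetry. We need none of these steps, because we compute against the zero section directly.

Three observations make this possible. First, in suitable coordinates $\Lsing$ lies in a set $\{|z_1|=|z_2|=|z_3|\}$ with $z_j$ holomorphic, and the $z_j$ are imaginary on the zero section. A holomorphic strip is therefore controlled by the zeros of $w=z_1z_2z_3$. Second, we join the two copies of $\Lsing$ along an arc in the $w$-plane with two extra fingers. These exclude unwanted curves by a winding number argument, and they make every strip we need explicit. Third, the equation $d^2=0$ yields the Pl\"ucker relation and all the information about signs that we use.

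Several ingredients are not new. The singular Lagrangian, the idea of doubling it along a looped arc, and the link between its three teardrops and the Pl\"ucker relation are due to Haney, who follows Abouzaid--Sylvan~\cite{AS} for the doubling. Classifying curves by projecting to the $w$-plane and lifting with Blaschke factors is a standard method~\cite{ChoOh, Auroux, AS, HKLZ}. Strips in diagonal cylinders appear for the pair of pants in~\cite{HicksReal, Haney}. The relation between spherical triangles and elliptic integrals, which underlies Section~\ref{singular}, goes back to Lagrange~\cite{Lagrange}. Kuo and Williams~\cite{KW} attach a constructible sheaf on the same coamoeba to the Koszul resolution of a line, and leave its comparison with $\Lsing$ open. Theorem~\ref{main} is applied to the quintic in~\cite{HaneyQuintic}.

\begin{remark}
In~\cite{Haney} the name $\Lsing$ also covers the images of this set under fiberwise dilations and Hamiltonian isotopies. Both operations carry $\Limm$ and its Floer cohomology along, so we may work with one representative, and we use the graph of $2\,dg$. The identification of the smooth locus with a link complement is a separate theorem of~\cite{Haney}, which we neither use nor reprove.
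\end{remark}

Section~\ref{floer} fixes conventions. Section~\ref{singular} describes $\Lsing$ and the complex structure. In Section~\ref{immersed} we construct $\Limm$ and find its unobstructed local systems, and in Section~\ref{support} we prove both theorems.

\section{Immersed Floer cohomology}\label{floer}

We recall the definition of the groups in Theorem~\ref{main}. It is that of~\cite[\S2]{Haney}, which builds on~\cite{AJ, AB, Seidel}. No wrapping is needed, since the zero section is compact.

Give $M=T^*T^3$ the Liouville form $\lambda=\sum q_j\,d\theta_j$, and set $\omega=d\lambda$. Let $\iota\colon\widetilde L\to M$ be an exact, graded, spin Lagrangian immersion with clean double points, which is embedded and cylindrical at infinity and transverse to $T^3$. A holomorphic curve comes with a lift of its boundary to $\widetilde L$, and this lift may jump at corners. By exactness the corners determine the area, so there are no spheres and no disks without corners.

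A \emph{teardrop} is a disk with one corner. Suppose that the $J$-holomorphic teardrops are simple and regular, with corners on a double locus of degree $2$. For a rank one local system $\nabla$ on $\widetilde L$, the number $\mathfrak m_0(\nabla)$ counts the teardrops with corner at a given point, weighted by signs and parallel transport. If it vanishes, $\nabla$ is \emph{unobstructed}.

The Floer complex is generated by $\iota^{-1}(T^3)$. A \emph{strip from $y$ to $y'$} is a holomorphic map $u\colon\R\times[0,1]\to M$ with $u(\cdot,0)$ on $\widetilde L$ and $u(\cdot,1)$ on $T^3$, which tends to $y$ at $-\infty$ and to $y'$ at $+\infty$. Its weight is a sign, independent of the local systems, times the parallel transports of $\nabla$ and $\nabla_x$ along the two sides from $y$ to $y'$. (Other conventions dualize $\nabla$, which is harmless, or invert $x$, which changes the identification of local systems with $(\K^*)^3$.) The differential $d$ counts strips of index one, up to translation, for a generic family $(J_t)_{t\in[0,1]}$ with $J_0=J$. For unobstructed $\nabla$ one has $d^2=0$, and the cohomology $HF^*$ does not depend on the auxiliary choices.

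Beyond this framework, Gromov compactness and the monotonicity lemma~\cite{Sikorav}, we use \emph{automatic regularity in rank one}: a Cauchy--Riemann operator on a line bundle over a strip or a once-punctured disk, with transverse boundary conditions at the ends, is surjective whenever its index is nonnegative~\cite[\S11, \S13]{Seidel}, \cite[\S12]{dSRS}. In particular, a planar bigon with convex corners is regular of index one, and a planar teardrop with a convex corner is regular and rigid.

\section{The singular Lagrangian lift}\label{singular}

\subsection{Three pendulums}
Put $a_i=\pi(\theta_j+\theta_l)$ for $\{i,j,l\}=\{1,2,3\}$, and let $p_i$ be the dual fiber coordinates. Then $T^3=\R^3/\Lambda$, where $\Lambda=\pi\{n\in\Z^3: n_1+n_2+n_3\text{ is even}\}$. Set
\[
\epsilon^0=(1,1,1),\quad \epsilon^1=(1,-1,-1),\quad \epsilon^2=(-1,1,-1),\quad \epsilon^3=(-1,-1,1).
\]
The loop in the $\theta_n$-direction corresponds to $\frac\pi2(\epsilon^0-\epsilon^n)\in\Lambda$. With $s_j=\sin a_j$ and $c_j=\cos a_j$, a standard trigonometric identity gives
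\[
F:=1-c_1^2-c_2^2-c_3^2+2c_1c_2c_3=4\sin\pi\theta_1\sin\pi\theta_2\sin\pi\theta_3\sin\pi(\theta_1+\theta_2+\theta_3).
\]
Thus $\{F>0\}=\Delta_+\cup\Delta_-$, and $G:=2g=-\sgn(s_1s_2s_3)\sqrt F$. The two tetrahedra share one vertex, at $0$, and six edges. Along each edge some $s_j$ vanishes. Their barycenters are
\[
\bb=\tfrac\pi2\epsilon^0\in\Delta_+,\qquad \bt=-\tfrac\pi2\epsilon^0\in\Delta_- .
\]
The group $\mathfrak S$ generated by permutations and even sign changes of the $a_j$ preserves $G$, fixes $\bb$ and $\bt$, and is transitive on the edges.

The next lemma is a form of the spherical laws of sines and cosines.

\begin{lemma}\label{sines}
There is a continuous function $k\geq0$ on $\Lsing$, vanishing only at $0\in M$, such that
\[
p_j^2+s_j^2=k^2\quad(j=1,2,3),\qquad p_1p_2-kp_3=s_1s_2c_3 .
\]
\end{lemma}

\begin{proof}
On the graph of $dG$ we have $p_i=s_i(c_i-c_jc_l)/G$. Put $k=-s_1s_2s_3/G>0$. The two formulas follow from the identities
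\begin{gather}
F+(c_i-c_jc_l)^2=s_j^2s_l^2,\label{heron}\\
(c_1-c_2c_3)(c_2-c_1c_3)+s_3^2(c_3-c_1c_2)=c_3F,\nonumber
\end{gather}
and they extend to the closure. If $s_1=s_2=0$, then $F\ge0$ and~\eqref{heron} force $c_3=c_1c_2$, so $a\in\Lambda$. In particular $k=0$ only at $0$.
\end{proof}

The function $H_j=\frac12(p_j^2+s_j^2)$ is the Hamiltonian of a pendulum, $\dot a=p$, $\dot p=-\sin a\cos a$. Let $\R^2=\{\tau_1+\tau_2+\tau_3=0\}$ act on $M$ by running the $j$th pendulum for time $\tau_j$.

\begin{proposition}\label{smooth}
The set $L'=\Lsing\setminus\{0\}$ is a smooth exact Lagrangian submanifold, invariant under this action. Its points over the vertex are $(a,p)=(0,k\epsilon^n)$ with $k>0$. For $k\neq1$, the level set of $k$ in $L'$ is the union of the orbits of these four points.
\end{proposition}

\begin{proof}
Over the open faces of the tetrahedra $dF\ne0$, so $|dG|\to\infty$ and $\Lsing$ has no points there. Near the open edge $\theta_1=\theta_2=0$ there are coordinates $(X,Y,\theta_3)$ with $F=XY$ and $G=-\sgn(X)\sqrt{XY}$. In these coordinates $\Lsing$ is parametrized by $(X,\rho,\theta_3)$, with $\rho>0$, through
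\[
Y=\rho^2X,\qquad dG=-\tfrac{\rho}{2}\,dX-\tfrac{1}{2\rho}\,dY,\qquad G=-\rho X .
\]
By symmetry, away from the fiber $T_0^*T^3$ the set $\Lsing$ is a properly embedded Lagrangian with primitive $G$. It lies in $\{H_1=H_2=H_3\}$, so it is tangent to the action.

The orbit of a point with $k>0$ meets $T_0^*T^3$ at a discrete set of times $\tau\in\R^2$, because $\dot a_j=\pm k$ when $s_j=0$. The complement of a discrete subset of $\R^2$ is connected. Hence the orbit of any point of $\Lsing\setminus T_0^*T^3$ stays in $\Lsing$, and by continuity $\Lsing$ is invariant. The action moves each point of $L'\cap T^*_0T^3$ off that fiber, so $L'$ is smooth there too.

By Lemma~\ref{sines}, the points over the vertex have $p=k\epsilon^n$, so they lie on four rays. Loops can be pushed off these rays, and so $L'$ is exact. If $k\ne1$, we can run the first two pendulums until $s_1=s_2=0$, and then $a\in\Lambda$ as before. So every orbit with $k\neq 1$ contains a point $(0,k\epsilon^n)$. All these points occur, by symmetry, because $k$ takes every positive value on the curve~\eqref{branches} below.
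\end{proof}

In the universal cover of $M$, let $\Pi^0$ be the plane on which the three pairs $(a_j,p_j)$ equal one pair $(a,p)$. Let $\Pi^n$ be its image under the sign change $\epsilon^n$. On $\Pi^0$ we have $F=(1-c)^2(1+2c)$ with $c=\cos a$. Hence, over $|a|\le\pi$, the preimage of $L'$ in $\Pi^0$ consists of three curves: the ray $\{a=0,\ p>0\}$, and the two branches of
\begin{equation}\label{branches}
p=-\frac{|\sin a|\cos a}{\sqrt{1+2\cos a}},\qquad 0<|a|<\frac{2\pi}3 .
\end{equation}
Along each branch $k^2=(1-c)(1+c)^3/(1+2c)$ increases from $0$ to $\infty$.

\begin{lemma}\label{lift}
Every continuous $\mathfrak S$-invariant map $L'\to\R/\Z$ lifts to $\R$. Moreover, $L'$ meets $T^3$ transversely, and only at $\bb$ and $\bt$.
\end{lemma}

\begin{proof}
Apart from the four rays, $L'$ consists of two balls, lying over $\Delta_\pm$, joined along six connected walls lying over the edges. Choose a lift on each ball. Each is invariant, since $\mathfrak S$ fixes the barycenters. Their difference is therefore the same integer along all six walls, and we may take it to be zero. Loops can be pushed off the rays, so the map lifts on all of $L'$.

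At a point of $L'$ with $p=0$ we have $|s_j|=k>0$, so the point lies over $\Delta_\pm$, and $c_i=c_jc_l$ for all $i$. As $|c_j|<1$, this gives $c_1=c_2=c_3=0$. These are the barycenters, where $F$ has nondegenerate maxima.
\end{proof}

\subsection{Complex coordinates}
For one pendulum, put $k^2=p^2+\sin^2a$ and $\zeta^0=\arcsinh p+ia$. Then
\[
\sinh\zeta^0=p\cos a+i\sqrt{1+p^2}\,\sin a,\qquad|\sinh\zeta^0|=k .
\]
This function maps the region $\Omega=\{|a|<\pi/2,\ k<1\}$ diffeomorphically onto the unit disk, and it takes the periodic orbits to circles run counterclockwise. On each orbit let $\alpha\in\R/2\pi\Z$ be the time since crossing $\{a=0,\ p>0\}$, rescaled to have period $2\pi$. Both $\alpha$ and $\arg\sinh\zeta^0$ increase along the orbit, and by symmetry they agree on the two axes.

Fix a small $\delta>0$. Interpolate linearly between these two angles, with a cutoff depending on $k$, and extend periodically in $a$. This changes $\zeta^0$, only near the annulus $\{\delta/2\le k^3\le5\delta\}\subset\Omega$ and its translates, into a diffeomorphism $\zeta\colon\R^2\to\C$ with the following properties.
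\begin{itemize}
\item $\zeta$ is odd, $\zeta(a+\pi,p)=\zeta(a,p)+i\pi$, and $\zeta(a,0)=ia$.
\item $z=\sinh\zeta$ has modulus $k$, and lies in the same quadrant as $\sinh\zeta^0$.
\item $\arg z=\alpha$ on the annulus.
\end{itemize}
The coordinates $\zeta_j=\zeta(a_j,p_j)$ identify $M$ with $\C^3/i\Lambda$. The resulting complex structure $J$ is compatible with $\omega$, since this holds in each two-dimensional factor.

The functions $z_j=\sinh\zeta_j$ on the universal cover are holomorphic and are imaginary on the zero section. Deck transformations change an even number of their signs. Hence
\[
w=z_1z_2z_3
\]
is an $\mathfrak S$-invariant holomorphic function on $M$. On $L'$ we have $|z_1|=|z_2|=|z_3|=k>0$. The set $U=\Omega^3$ embeds in $M$, and the $z_j$ identify it with the unit polydisk. By Proposition~\ref{smooth},
\begin{equation}\label{cone}
L'\cap\{\delta/2\le|w|\le5\delta\}=\{z\in U:|z_1|=|z_2|=|z_3|,\ w\in[\delta/2,5\delta]\},
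\end{equation}
which is a piece of the Harvey--Lawson cone.

By Lemma~\ref{lift}, $\arg w$ has a continuous branch $\vartheta$ on $L'$, which we normalize to vanish on~\eqref{cone}. Along~\eqref{branches} with $0<a\le\pi/2$, the common value $z$ of the $z_j$ stays in the second quadrant. Its argument is $2\pi/3$ on~\eqref{cone} and $\pi/2$ at $\bb$. This and the symmetric statement for $a<0$ give
\begin{equation}\label{angles}
\vartheta(\bb)=-\pi/2,\qquad\vartheta(\bt)=\pi/2 .
\end{equation}

\section{The immersed Lagrangian}\label{immersed}

\subsection{Construction}
Let $(\xi_1,\dots,\xi_6)=i\delta\cdot(-3,-2,1,-1,2,3)$. For $1\le m\le5$, let $\gamma_m$ be the semicircle from $\xi_m$ to $\xi_{m+1}$, in the left half-plane for odd $m$ and in the right half-plane for even $m$. Let $D_m$ be the open half-disk it bounds. Precede $\gamma_1$ by a tail which starts at $5\delta$ along the real axis, leaves the axis before reaching $|w|=4\delta$, and runs through the fourth quadrant to $\xi_1$ with $|w|$ decreasing. Follow $\gamma_5$ by the mirror image of this tail. After smoothing the junctions we have an immersed arc $\gamma$, shown in Figure~\ref{arc}. In $\{|w|\le4\delta\}$ it has a single double point. The loop there bounds a domain $D_0\ni0$ with a convex corner.

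\begin{figure}[ht]
\begin{tikzpicture}[scale=0.7]
\draw[gray] (0,-3.6)--(0,3.6);
\draw[thick] (5.6,0)--(5,0) .. controls (3.6,0) and (3.2,-3) .. (0,-3)
 arc(270:90:0.5) arc(-90:90:1.5) arc(90:270:1) arc(-90:90:1.5) arc(270:90:0.5)
 .. controls (3.2,3) and (3.6,0) .. (5,0);
\fill (0,0) circle (2pt) node[left]{\small$0$};
\foreach \y in {-3,-2,1,-1,2,3} \fill (0,\y) circle (2pt);
\node[below left] at (0,-3) {\small$\xi_1$};
\node[above left] at (0,-2.05) {\small$\xi_2$};
\node[above right] at (0,0.95) {\small$\xi_3$};
\node[below right] at (0,-0.95) {\small$\xi_4$};
\node[below left] at (0,2.05) {\small$\xi_5$};
\node[above left] at (0,3) {\small$\xi_6$};
\node at (-1,-2.5) {$\gamma_1$};
\node at (1.75,-1.4) {$\gamma_2$};
\node at (-1.45,0) {$\gamma_3$};
\node at (1.75,1.4) {$\gamma_4$};
\node at (-1,2.5) {$\gamma_5$};
\end{tikzpicture}
\caption{The arc $\gamma$ in the $w$-plane. The fingers $\gamma_1$ and $\gamma_5$ run clockwise, and the other three semicircles run counterclockwise.}\label{arc}
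\end{figure}

The set $\{z\in U:|z_1|=|z_2|=|z_3|,\ w\in\gamma\}$ is an immersed copy of $T^2\times\gamma$. It is a union of orbits of $\R^2$ inside $\{H_1=H_2=H_3\}$, and so it is Lagrangian. Using~\eqref{cone}, attach a copy of $L'\cap\{|w|\ge5\delta\}$ to each of its ends. This gives a manifold $\tLimm$ and a Lagrangian immersion $\iota_0\colon\tLimm\to M$, whose image lies in $\{|z_1|=|z_2|=|z_3|\}$.

We call the part of $\tLimm$ with $|w|\le4\delta$ the \emph{neck}. The rest consists of two \emph{sheets}, $L^-$ at the start of $\gamma$ and $L^+$ at its end. The neck crosses itself cleanly along one torus. Cutting the neck at the midpoint $w=-\delta$ of $\gamma_3$ divides $\tLimm$ into two \emph{halves}, each of which is embedded. The images of the sheets mostly coincide, and we now separate them.

\begin{lemma}\label{perturb}
There are exact deformations $\iota$ of $\iota_0$, supported in the sheets, such that $\iota$ is embedded and cylindrical at infinity, the halves are embedded, and the sheets meet transversely and away from $T^3$. They can be taken arbitrarily small, uniformly in $C^0$ and smoothly on compact sets.
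\end{lemma}

\begin{proof}
For $k>1$, the orbit of $(0,k\epsilon^0)$ is given by
\[
p_j=\sqrt{k^2-s_j^2},\qquad\sum_j\int_0^{a_j}(1-k^{-2}\sin^2r)^{-1/2}\,dr=0 .
\]
By symmetry, the four ends of $L'$ therefore converge smoothly to the conormal cones $\{p\in\R_{>0}\epsilon^n,\ \epsilon^n\cdot a=0\}$. Since $L'$ is exact, each end is the graph of a small exact form over its cone. Cut off the primitive of this form far out. Then translate the ends of $L^+$ off those of $L^-$ by the flow of a small multiple of $|p|$, cut off to vanish on a large compact set. Finally, apply a generic compactly supported Hamiltonian isotopy to $L^+$.
\end{proof}

Let $\iota$ be such a deformation. We will require it to be small once more, in Proposition~\ref{diagonal}. As $\delta$ and the deformation tend to zero, $\iota$ becomes uniformly close to a continuous surjection $\tLimm\to\Lsing$, which is the closeness asserted in Theorem~\ref{main}. The branch $\vartheta$ extends, over the tails, to a neighborhood of the union of the two sheets, and we keep the deformed sheets inside this neighborhood.

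In the coordinates $\zeta_j$, the structure $J$ is constant, the symplectic area of a holomorphic curve bounds a multiple of its Euclidean area, and the ends of $\Limm$ are disjoint pieces of affine subspaces. Exactness bounds the areas of all curves we consider, so the monotonicity lemma confines them to a compact set. Far outside this set, $J$ may be made of contact type without affecting them.

\subsection{Grading and generators}
The squared phase of $L'$ with respect to $\bigwedge(dp_j+i\,da_j)$ is $\mathfrak S$-invariant, so $L'$ is graded by Lemma~\ref{lift}. The piece $T^2\times\gamma$ retracts onto a torus in $L'$. Thus $\tLimm$ is a chain of three exact, graded pieces glued along connected tori, and so it is exact and graded. It is then an oriented $3$-manifold, and we fix any spin structure on it.

Each sheet meets $T^3$ in two points, $\bb^\pm$ and $\bt^\pm$, near the barycenters. The neck meets $T^3$ transversely over each $\xi_m$, in a set $Y_m$ of four points. These are the points where $z$ is an imaginary multiple of some $\epsilon^n$, and we write $y_m^n$ for the one in $\Pi^n$.

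On $\tLimm$ the function $\arg w$ has a continuous branch equal to $\vartheta$ on $L^-$ and to $\vartheta+2\pi$ on $L^+$. Define the \emph{level} of a generator to be $\nu=\frac12+\frac1\pi\arg w$. By~\eqref{angles} the levels are as follows.
\[
\begin{array}{c|cccc}
\nu&0&1&2&3\\\hline
\text{generators}&\bb^-,\,Y_1,\,Y_2&Y_3,\,\bt^-&\bb^+,\,Y_4&Y_5,\,Y_6,\,\bt^+
\end{array}
\]

\subsection{Counting zeros}
The lemmas of this subsection hold for both $\iota_0$ and $\iota$. We lift curves to the universal cover, so that each $z_j$ is defined on them. Along the side $\R\times\{1\}$ of a strip the $z_j$ are imaginary. They therefore extend by reflection to the \emph{doubled strip}, which is a disk, and they are continuous and nonzero on its boundary. The argument principle gives:

\begin{lemma}\label{zeros}
For a strip from $y$ to $y'$, the function $w$ has exactly $\nu(y')-\nu(y)$ zeros on the doubled strip. \qed
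\end{lemma}

Now let $u$ be a $J$-holomorphic strip, possibly broken and with disks attached, or a tree of disks with one free corner. Its boundary on $\Limm$ lifts to a path in $\tLimm$. For odd $m$, let $n_m$ be the net number of times this path runs along $\gamma_m$. This number depends only on the endpoints of the path.

\begin{lemma}\label{winding}
\leavevmode
\begin{enumerate}
\item[(a)] $n_1\le0$, $n_3\ge0$ and $n_5\le0$.
\item[(b)] If $u$ is a strip with $n_3=0$, its boundary stays in one half of $\tLimm$, away from the cut.
\item[(c)] Let $u$ be a strip from $Y_m$ to $Y_{m+1}$ with $m\in\{2,3,4\}$, or a teardrop with corner on the double torus, in which case set $m=0$. Then $w\circ u$ is a biholomorphism onto $D_m$, and $u$ lies in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $|\xi|<4\delta$ and $\xi\notin\gamma\cup i\R$. The number of solutions of $w\circ u=\xi$ is the winding number of the boundary loop about $\xi$. On the sheets, $|w|\ge4\delta$ and $\vartheta$ is single-valued. Truncating $\vartheta$ to $[-\pi/2,\pi/2]$ deforms the corresponding parts of the loop into the closed right half-plane. This deformation avoids $\xi$, and it fixes the generators and the ends of the neck. So for $\xi$ in the left half-plane, the winding number is $-n_1$ on $D_1$, $n_3$ on $D_3$, $-n_5$ on $D_5$, and zero elsewhere. This proves (a).

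If $n_3=0$, the winding number vanishes on both sides of $\gamma_3$. By the open mapping theorem, $w\circ u$ omits a neighborhood of $-\delta$. This proves (b).

In (c), the boundary of a teardrop runs forward along the loop, by (a). In all cases, each excursion of the boundary into a sheet is contractible in $\{|w|\ge4\delta\}$. The winding number is therefore $1$ on $D_m$ and $0$ at all other $\xi$. By the open mapping theorem and connectedness, $w\circ u$ is injective on the interior and has image in $\overline{D_m}$. The lifted boundary cannot pass the corners of $D_m$, because $\gamma$ leaves $\overline{D_m}$ there. So the boundary maps to $\partial D_m$, and $w\circ u$ is a biholomorphism onto $D_m$. Finally, $|z_j|=|w|^{1/3}<1$ on the boundary of the disk or doubled strip, and the maximum principle keeps $u$ in $U$.
\end{proof}

The curves in (c) can be written down. Let $v$ be the Riemann map onto $D_m$. It has one simple zero on the disk or doubled strip. Let $B$ be a Blaschke factor with the same zero, and let $f$ be a cube root of $v/B$. For a strip, choose $B$ real and $f$ imaginary along $\R\times\{1\}$.

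\begin{lemma}\label{blaschke}
Up to reparametrization, the curves in Lemma~\ref{winding}(c) are the maps
\[
z_j=\kappa_jBf,\qquad z_l=\kappa_lf\quad(l\ne j),
\]
where $j\in\{1,2,3\}$, $|\kappa_l|=1$ for all $l$, and $\kappa_1\kappa_2\kappa_3=1$. For strips, each $\kappa_l$ is $\pm1$. All these curves are regular. The strips have index one, and the teardrops move in two-dimensional families.
\end{lemma}

\begin{proof}
Exactly one coordinate $z_j$ vanishes at the zero of $v$. The functions $z_j/B$ and $z_l$, for $l\neq j$, have no zeros and have modulus $|f|$ on the boundary. So they are unimodular multiples of $f$. Conversely, these formulas define curves with the required boundary conditions.

Along such a curve $dw\ne0$, so the linearized problem is an extension of that of the planar curve $v$ by a problem on $\ker dw$. The first is regular and rigid modulo automorphisms. The bundle $\ker dw$ is trivialized by the holomorphic fields $i(z_1\partial_1-z_2\partial_2)$ and $i(z_2\partial_2-z_3\partial_3)$. In this frame the boundary conditions are constant: $\R^2$ along $\Limm$, and $i\R^2$ along $T^3$. The operator on $\ker dw$ is therefore bijective for a strip, and surjective with kernel $\R^2$ for a teardrop.
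\end{proof}

\subsection{Unobstructedness}
The winding numbers of the $z_j$ identify the first homology of the neck with $\{n\in\Z^3:n_1+n_2+n_3=0\}$. For a local system $\nabla$ on $\tLimm$, let $\mu$ and $\mu'$ be its holonomies along $(1,-1,0)$ and $(0,-1,1)$. Every pair $(\mu,\mu')\in(\K^*)^2$ occurs. Indeed, the functions $z_je^{-ia_j}$ are single-valued on $M$ and have the same winding numbers as $z_j$ on the neck. They define a map $\tLimm\to(\C^*)^3$, along which we can pull back local systems.

\begin{proposition}\label{teardrops}
Every nonconstant tree of $J$-holomorphic disks on $\Limm$ with at most one free corner is a single teardrop from Lemma~\ref{blaschke}. A local system is unobstructed if and only if
\begin{equation}\label{curvature}
1\pm\mu\pm\mu'=0,
\end{equation}
where the two signs do not depend on the local system.
\end{proposition}

\begin{proof}
By exactness the tree has a free corner. If this corner were a point of $L^-\cap L^+$, we would have $n_1=n_3=\pm1$, contrary to Lemma~\ref{winding}(a). So it lies on the double torus, and $n_3=1$. The same holds for each leaf of the tree. A leaf then has the same area as the whole tree, so it is the whole tree.

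By Lemma~\ref{blaschke} there are three families of simple, regular teardrops, indexed by $j$. Evaluation at the corner maps each family diffeomorphically onto the double torus, which thus has degree $2$. Along the boundary of a teardrop in the $j$th family, $\arg z_j$ grows by $2\pi$ more than the other two arguments do. The three boundaries through a given corner therefore differ by the classes $(1,-1,0)$ and $(0,-1,1)$, and $\mathfrak m_0$ is a unit times the left side of~\eqref{curvature}.
\end{proof}

In particular, $\iota$ satisfies the standing hypotheses of~\cite[\S2]{Haney}. The equation $d^2=0$ is also easy to see here. For generic $J_t$, strips from $y$ to $y'$ with $r$ corners at which teardrops can be attached move in dimension $\deg y'-\deg y-1-r$. So bubbling does not affect rigid strips. In one-dimensional moduli spaces it occurs only at rigid strips with one corner. Exactly three teardrops can be glued to each of these, and together they contribute a multiple of $\mathfrak m_0$.

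\section{The Floer complex and the Pl\"ucker relation}\label{support}

\subsection{Holomorphic strips}
We first classify the strips on which $w$ has no zeros.

\begin{proposition}\label{diagonal}
Suppose that $\iota$ is close enough to $\iota_0$. Then the $J$-holomorphic strips that preserve the level are regular of index one. There is exactly one for each $n\in\{0,1,2,3\}$ and each arrow in
\begin{equation}\label{arrows}
\bb^-\to y_1^n\leftarrow y_2^n,\qquad y_3^n\to\bt^-,\qquad\bb^+\to y_4^n,\qquad y_5^n\leftarrow y_6^n\to\bt^+ ,
\end{equation}
and there are no others. For $\iota_0$, the strips with index $n$ lie in $\Pi^n$.
\end{proposition}

\begin{proof}
We begin with $\iota_0$. The two ends of a strip are distinct, so one of them lies in some $Y_m$, and we lift the strip so that this end is in $U$. By Lemma~\ref{zeros}, the ratios $z_i/z_j$ have no zeros or poles on the doubled strip. They have modulus one on its boundary and are real along $\R\times\{1\}$, so they are constants $\pm1$. Near the chosen end this gives $\zeta_i=\pm\zeta_j$, and by analytic continuation the strip lies in some $\Pi^n$. By symmetry we may take $n=0$.

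In $\Pi^0$ the immersion cuts out three embedded arcs and their translates. Each arc follows a cube root of $\gamma$, with $\arg z=(\arg w+2\pi r)/3$ for some $r\in\{-1,0,1\}$, and continues along two of the three curves of $L'\cap\Pi^0$. In $\Omega$ the zero section is $\arg z\equiv\pi/2\pmod\pi$. So the arcs meet the zero section at the following points, in this order:
\[
r=-1:\ \bt^-,\,y_3^0;\qquad r=0:\ y_4^0,\,\bb^+;\qquad r=1:\ \bb^-,\,y_1^0,\,y_2^0,\,y_5^0,\,y_6^0,\,\bt^+ .
\]
Two consecutive points of the same level bound an embedded bigon with convex corners. As in Lemma~\ref{winding}(c), its Riemann map is the only strip between them. The bigons with a corner at a barycenter lie in $\{p\le0\}$, so their strips run toward smaller $a$. The other two lie in $\{p\ge0\}$, so their strips run toward larger $a$. This gives~\eqref{arrows}. For the remaining pairs of equal level, $\{\bb^-,y_2^0\}$ and $\{y_5^0,\bt^+\}$, the boundary loop has winding numbers of both signs, and there is no strip.

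To prove regularity, let $W=\{\tau\in\R^3:\tau_1+\tau_2+\tau_3=0\}$. Permuting the coordinates preserves the strip and its boundary conditions, so the linearized problem splits along $T\Pi^0\oplus(T\Pi^0\otimes W)$. The first summand is regular of index one. The second is two copies of a rank one problem with boundary conditions $\R\partial_a$ and $\ell$. By $\R^2$-invariance, $\ell$ is spanned by the pendulum field $p\,\partial_a-\sin a\cos a\,\partial_p$ wherever this field is nonzero. On the arc bounding the bigon, $\arg z$ stays at distance less than $\pi/2$ from its value at the corners. Hence $0<|a|<\pi/2$ there, except at a barycenter, where $L'$ is transverse to $T^3$. So $\ell$ never equals $\R\partial_a$. The rank one problem thus has index zero, and it is bijective.

Now let $\iota$ tend to $\iota_0$. By Lemma~\ref{winding}(b), level-preserving strips have boundary in one half of $\tLimm$, and the halves are embedded and exact. The monotonicity lemma for the halves of $\iota_0$ keeps these strips in a fixed compact set, and they subconverge without bubbling to broken strips for $\iota_0$. By Lemma~\ref{zeros}, each piece of the limit preserves the level. No two arrows in~\eqref{arrows} compose, so there is only one piece. The implicit function theorem completes the proof.
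\end{proof}

Fix such an $\iota$, and divide the generators into three consecutive groups, separated by $\gamma_1$ and $\gamma_5$:
\[
\{\bb^-,\bt^-\}\cup Y_1,\qquad Y_2\cup Y_3\cup Y_4\cup Y_5,\qquad Y_6\cup\{\bb^+,\bt^+\}.
\]

\begin{proposition}\label{strips}
For $J_t$ close enough to $J$, the following statements hold.
\begin{enumerate}
\item[(i)] No strip lowers the level, and those preserving it are as in~\eqref{arrows}.
\item[(ii)] No strip goes from one group to a later group.
\item[(iii)] For $m=2,3,4$, there is one strip from $y_m^n$ to $y_{m+1}^{n'}$ if $n\ne n'$, and none if $n=n'$.
\end{enumerate}
The strips in (i) and (iii) have index one, and the same weights as for $J$.
\end{proposition}

\begin{proof}
For $J$ itself, (i) follows from Lemma~\ref{zeros} and Proposition~\ref{diagonal}, and (ii) from Lemma~\ref{winding}(a). For (iii), use Lemma~\ref{blaschke}. From each $y_m^n$ there is one strip for each $j$. It reverses the sign of the $j$th coordinate relative to the other two, so it ends at the $y_{m+1}^{n'}$ with $\epsilon^{n'}=\epsilon^n\epsilon^j$.

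As $J_t\to J$, strips subconverge to broken $J$-holomorphic strips with teardrops attached. Statement (ii) holds for such limits. In the count of Lemma~\ref{zeros}, each strip component contributes a nonnegative number and each teardrop contributes $2$. So a limit does not lower the level, and it has no teardrops if it raises the level by at most one. A limit in case (i) is unbroken, as before. In case (iii), any intermediate generators lie in the middle group, by (ii). That group has no level-preserving strips, so this limit is unbroken too. Regularity now gives the result.
\end{proof}

It follows that, after a shift of the grading, the degrees are $0$ for $\bb^-,Y_2$, then $1$ for $Y_1,Y_3,\bb^+$, then $2$ for $\bt^-,Y_4,Y_6$, and $3$ for $Y_5,\bt^+$.

\subsection{The support}
Let $\nabla$ be unobstructed. From now on $Y_m$ also denotes the space $\K^4$ with basis $y_m^0,\dots,y_m^3$, and we regard $x$ as the column vector $(1,x_1,x_2,x_3)$. Trivialize $\nabla_x$ over the cube $U\cap T^3$, and identify its fibers at the barycenters with those over the cube along the segments in $\Pi^0$.

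A strip in $\Pi^n$ with a corner at a barycenter runs along $T^3$ with displacement approximately $-\frac\pi2\epsilon^n$. Relative to $n=0$ this differs by $\frac\pi2(\epsilon^0-\epsilon^n)$, so the strip acquires the factor $x_n$. The other strips in Proposition~\ref{strips} lie in $U$, and their weights do not involve $x$. After rescaling the bases of $Y_1$ and $Y_5$, the level-preserving part $d_0$ of the differential is
\begin{align*}
\bb^-&\mapsto A_1x\in Y_1,& Y_2&\xrightarrow{\ \mathrm{id}\ }Y_1,& Y_3\ni y&\mapsto\langle A_2x,y\rangle\,\bt^-,\\
\bb^+&\mapsto A_3x\in Y_4,& && Y_6\ni y&\mapsto y+\langle A_4x,y\rangle\,\bt^+\in Y_5\oplus\K\bt^+ .
\end{align*}
Here $\langle\,,\rangle$ is the standard bilinear form, and the $A_i$ are invertible diagonal matrices independent of $x$. For $m=2,3,4$, let $Q_m\colon Y_m\to Y_{m+1}$ be the component of $d$ given by Proposition~\ref{strips}(iii).

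\begin{lemma}\label{rank}
Each $Q_m$ has rank two, and $\im Q_2=\ker Q_3$ and $\im Q_3=\ker Q_4$.
\end{lemma}

\begin{proof}
By Proposition~\ref{strips}(ii), the middle group spans a subquotient complex. So $Q_3Q_2=0$ and $Q_4Q_3=0$. Each $Q_m$ has zero diagonal and nonzero entries elsewhere, so it has rank at least two. Since the spaces have dimension four, all three ranks equal two.
\end{proof}

\begin{proposition}\label{supp}
The matrices $S^-=A_2Q_2A_1$ and $S^+=A_4Q_4A_3$ are alternating of rank two. The group $HF^*((\Limm,\nabla),(T^3,\nabla_x))$ is nonzero if and only if $S^-x=0$ or $S^+x=0$.
\end{proposition}

\begin{proof}
Filter the complex by level. In level $\nu$, the cohomology of $d_0$ lies in degree $\nu$. It is spanned by $\bb^--A_1x$, with $A_1x\in Y_2$, in level $0$. It is $(A_2x)^\perp\subset Y_3$ in level $1$, and $Y_4/\K A_3x$ in level $2$. In level $3$ it is one-dimensional, and $y\in Y_5$ represents the class $\langle A_4x,y\rangle$. By Proposition~\ref{strips}(ii) there are no strips from $\bb^-$ to $Y_3$, or from $Y_4$ to $\bt^+$. The first page of the spectral sequence is therefore
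\begin{equation}\label{page}
\K\xrightarrow{\ -Q_2A_1x\ }(A_2x)^\perp\xrightarrow{\ Q_3\ }\K^4/\K A_3x\xrightarrow{\ \langle A_4x,\,Q_4(\cdot)\rangle\ }\K .
\end{equation}
Since degree and level agree on this page, its cohomology is $HF^*$.

The first and last maps in~\eqref{page} are well defined, which says that $\langle x,S^\pm x\rangle=0$. This holds for all $x$ over every extension of $\K$, so $S^\pm$ is alternating. It has rank two by Lemma~\ref{rank}. In particular $S^\pm x=0$ is equivalent to $(S^\pm)^{T}x=0$. Using Lemma~\ref{rank} again, we get
\begin{align*}
\text{the first map vanishes}&\iff S^-x=0\iff\ker Q_3\subset(A_2x)^\perp,\\
\text{the last map vanishes}&\iff S^+x=0\iff A_3x\in\im Q_3 .
\end{align*}
If either map vanishes, then $HF^*\ne0$. Suppose that neither does. Then $Q_3$ maps $(A_2x)^\perp$ onto the plane $\im Q_3$, and this plane injects into $\K^4/\K A_3x$. The maps in~\eqref{page} then have ranks $1,2,1$, and the spaces have dimensions $1,3,3,1$. So the complex is exact.
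\end{proof}

The kernel of an alternating $4\times4$ matrix $S$ of rank two is a line in $\mathbb{P}^3$. Up to order and sign, its Pl\"ucker coordinates are the entries of $S$, and they satisfy
\[
S_{01}S_{23}-S_{02}S_{13}+S_{03}S_{12}=0 .
\]
So $C^\pm=\mathbb{P}(\ker S^\pm)$ are generic lines. The cross-ratio of a generic line $\mathbb{P}(\ker S)$ is
\[
\chi=\frac{S_{01}S_{32}}{S_{02}S_{31}},
\]
and the Pl\"ucker relation shows that $\chi\ne0,1$. Two generic lines with the same $\chi$ differ by a translation in $(\K^*)^3$. Indeed, translating and rescaling lets us match $S_{01},S_{02},S_{03},S_{12}$, and then $\chi$ and the Pl\"ucker relation determine the other two entries.

\begin{proof}[Proof of Theorem~\ref{twolines}]
By Proposition~\ref{supp}, the support is $(C^-\cup C^+)\cap(\K^*)^3$. The formula for $\chi$ is unchanged when rows and columns are rescaled, so we may evaluate it on $Q_2$ or $Q_4$ in place of $S^-$ or $S^+$. The two entries in the numerator then count strips from Lemma~\ref{blaschke} with $j=1$, and the two in the denominator count strips with $j=2$. Along the boundary of such a strip, $\arg z_j$ grows by $\pi$ more than the other two arguments do. The four boundaries thus form a loop in the neck of class $(1,-1,0)$. Hence
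\[
\chi(C^\pm)=\sigma^\pm\mu
\]
for signs $\sigma^\pm$ that do not depend on $\nabla$.

By~\eqref{curvature}, the values of $\mu$ attained by unobstructed local systems are all elements of $\K^*$ except one, say $\mu_*\in\{\pm1\}$. The value $\mu=\sigma^\pm$ is not attained, because $\chi\ne1$. So $\sigma^-=\sigma^+=\mu_*$ in $\K$. The two lines therefore have the same cross-ratio $\mu_*\mu$, and it takes every value in $\K\setminus\{0,1\}$.

It remains to translate the two lines independently. Let $x'\in(\K^*)^3$, and pull $\nabla_{x'}$ back to one sheet $L^\pm$. This local system is trivial near the neck, which lies over the cube $U\cap T^3$, so it extends trivially over the rest of $\tLimm$. Tensoring $\nabla$ with it changes neither $\mathfrak m_0$ nor the $Q_m$. For a strip in~\eqref{arrows}, the two sides project to homotopic paths in $T^3$. The only effect is thus to replace $x$ by $x'x$ in the weights of the strips with a corner at $\bb^\pm$ or $\bt^\pm$. This translates $C^\pm$ by $(x')^{-1}$ and leaves the other line fixed. So every pair of generic lines with equal cross-ratios occurs.
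\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{twolines} with $C^-=C^+=C$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} M.~Abouzaid and Z.~Sylvan, \emph{Homological mirror symmetry for local SYZ singularities}, arXiv:2107.05068.

\bibitem{AJ} M.~Akaho and D.~Joyce, \emph{Immersed Lagrangian Floer theory}, J. Differential Geom. 86 (2010).

\bibitem{AB} G.~Alston and E.~Bao, \emph{Exact, graded, immersed Lagrangians and Floer theory}, J. Symplectic Geom. 16 (2018).

\bibitem{Auroux} D.~Auroux, \emph{Mirror symmetry and T-duality in the complement of an anticanonical divisor}, J. G\"okova Geom. Topol. 1 (2007).

\bibitem{ChoOh} C.-H.~Cho and Y.-G.~Oh, \emph{Floer cohomology and disc instantons of Lagrangian torus fibers in Fano toric manifolds}, Asian J. Math. 10 (2006).

\bibitem{dSRS} V.~de Silva, J.~Robbin and D.~Salamon, \emph{Combinatorial Floer homology}, Mem. Amer. Math. Soc. 230 (2014).

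\bibitem{Haney} S.~Haney, \emph{Cusped hyperbolic Lagrangians as mirrors to lines in three-space}, arXiv:2402.03296.

\bibitem{HaneyQuintic} S.~Haney, \emph{Open enumerative mirror symmetry for lines in the mirror quintic}, arXiv:2411.07894.

\bibitem{HicksUnobstructed} J.~Hicks, \emph{Tropical Lagrangian hypersurfaces are unobstructed}, J. Topol. 13 (2020).

\bibitem{HicksReal} J.~Hicks, \emph{Realizability in tropical geometry and unobstructedness of Lagrangian submanifolds}, arXiv:2204.06432.

\bibitem{HKLZ} H.~Hong, Y.~Kim, S.-C.~Lau and X.~Zheng, \emph{$T$-equivariant disc potentials for toric Calabi--Yau manifolds}, arXiv:1912.11455.

\bibitem{KW} C.~Kuo and H.~Williams, \emph{Tropical Lagrangian coamoebae and generalized dimer models}, arXiv:2412.18071.

\bibitem{Lagrange} J.-L.~Lagrange, \emph{Th\'eorie des fonctions analytiques}, Paris, 1797.

\bibitem{Matessi} D.~Matessi, \emph{Lagrangian pairs of pants}, Int. Math. Res. Not. (2021).

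\bibitem{Mikhalkin} G.~Mikhalkin, \emph{Examples of tropical-to-Lagrangian correspondence}, Eur. J. Math. 5 (2019).

\bibitem{Seidel} P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.

\bibitem{Sikorav} J.-C.~Sikorav, \emph{Some properties of holomorphic curves in almost complex manifolds}, in Holomorphic curves in symplectic geometry, Progr. Math. 117, Birkh\"auser, 1994.

\end{thebibliography}

\end{document}
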